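\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amstext}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assertion}[theorem]{Assertion}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\e}{\varepsilon}

\begin{document}

\title[Colorings and cliques of $d$-intervals]{Edge colorings, matchings and cliques in families of $d$-intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gy\'arf\'as proved in 1985 that a family of $d$-intervals with clique
number $\omega\ge2$ can be split into $2d(\omega-1)$ matchings. We show
that $(\frac32+o(1))d(\omega-1)$ matchings suffice as $d\to\infty$,
uniformly in $\omega$, and that $d(\omega-1)+1$ may be needed. For the
corresponding problem on a single matching we obtain the asymptotic
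answer: the supremum of $|H|/(\nu(H)\omega(H))$ lies between
$d-\frac32$ and $d+\frac12$. No such saving is possible if $\omega$ is
replaced by the maximum degree. In fact, the constant in Alon's
inequality $\tau^*\le 2d\nu$ cannot be lowered by more than $3/d$.
\end{abstract}

\maketitle

\section{Introduction}

Call a set of reals a \emph{$d$-interval} if it has at most $d$
components, each a bounded closed interval or a point. By a
\emph{hypergraph of $d$-intervals} we mean a finite family $H$ of such
sets, with repetitions allowed. Its members are its \emph{edges}. It is
\emph{separated} if it can be drawn on $d$ disjoint lines so that no
edge has two components on the same line.

We write $\nu$, $\tau$ and $\tau^*$ for the matching number, the
covering number and the fractional covering number. Given non-negative
weights $w$ on the edges, $\nu_w$ is the largest weight of a matching.
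The least number of matchings into which $H$ can be partitioned is
$\chi_e(H)$. Two parameters bound it from below. One is $\Delta(H)$, the
largest number of edges through a point. The other is the
\emph{clique number} $\omega(H)$, the largest number of pairwise
intersecting edges. Clearly $\Delta\le\omega\le\chi_e$.

Tardos \cite{tardos} and Kaiser \cite{kaiser} proved by topological
means that $\tau\le(d^2-d+1)\nu$. Alon \cite{alon} obtained a quadratic
bound by an elementary argument, whose main step is the inequality
$\tau^*\le2d\nu$. Aharoni, Kaiser and Zerbib \cite{akz} studied the
weighted form of this inequality (see also \cite{split}) and asked for
the right constant in it. One of their motives was the coloring problem,
in which the same factor $2d$ appears.

\begin{theorem}[Gy\'arf\'as \cite{gyarfas}]\label{t:gyarfas}
Every hypergraph of $d$-intervals with $\omega\ge2$ satisfies
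$\chi_e\le2d(\omega-1)$.
\end{theorem}

For $d=2$, half of this bound is expected to be enough.

\begin{conjecture}[Gy\'arf\'as and Lehel \cite{gl}]\label{c:gl}
Every hypergraph of $2$-intervals satisfies $\chi_e\le2\omega$.
\end{conjecture}

The proof of Theorem \ref{t:gyarfas} works with $\Delta$ in place of
$\omega$, and the extension of Conjecture \ref{c:gl} proposed in
\cite{akz} is $\chi_e\le d\Delta$. However, in terms of $\Delta$ the
factor $2d$ is essentially right. Asymptotically tight examples for
Alon's inequality were given by Ben-David, Grant, Ma and Sharpe
\cite{bgms}. Our first result shows that even the additive loss tends to
zero.

\begin{theorem}\label{t:depth}
For $d\ge4$, the supremum of $\tau^*$ over intersecting hypergraphs of
$d$-intervals is at least $2d-\frac3d$ and at most $d+\sqrt{d^2-1}$, and
is thus $2d-\Theta(1/d)$. The lower bound holds also for the supremum of
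$\chi_e/\Delta$.
\end{theorem}

A real improvement of Theorem \ref{t:gyarfas} must therefore make use of
cliques that have no common point. The only improvement of the leading
constant that we know of, valid for all $\omega$, follows from a theorem
of Kelly and Postle \cite{kp} on critical graphs. Its relative size is
below $10^{-9}$. The following is our main result.

\begin{theorem}\label{t:main}
For every $\e>0$ there is $d_0$ such that for $d\ge d_0$, every
hypergraph of $d$-intervals with $\omega\ge2$ satisfies
$$\chi_e\le\left(\tfrac32+\e\right)d(\omega-1).$$
\end{theorem}

The constant $\frac32$ cannot be replaced by anything below $1$.

\begin{theorem}\label{t:lower}
For all $d\ge1$ and $\omega\ge2$ there is a separated hypergraph of
$d$-intervals with clique number $\omega$ and
$\chi_e\ge d(\omega-1)+1$.
\end{theorem}

Theorem \ref{t:main} will be deduced from a statement about arbitrary
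graphs. Say that a graph is \emph{$K$-sparse} if each of its subgraphs
has at most $K$ times as many edges as vertices. The greedy algorithm
colors such a graph with $2K+1$ colors.

\begin{theorem}\label{t:sparse}
For every $\e>0$ there is $\delta>0$ such that every $K$-sparse graph
with clique number at most $\delta K$ has chromatic number at most
$(\frac32+\e)K$.
\end{theorem}

For graphs of bounded clique number, Kostochka and Stiebitz \cite{ks}
obtained the constant $1$ in place of $\frac32$. The point of Theorem
\ref{t:sparse} is that the cliques may have linear size. We believe that
for $d$-intervals the constant $1$ is always right.

\begin{conjecture}\label{c:one}
Hypergraphs of $d$-intervals satisfy $\chi_e\le(1+o(1))d\omega$ as
$d\to\infty$, uniformly in $\omega$.
\end{conjecture}

We fall short of proving this, and Theorem \ref{t:main} says nothing
about the case $d=2$. We do prove Conjecture \ref{c:one} when
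$\omega=d^{o(1)}$, and when no component is properly contained in
another. We also prove the consequence it would have for the largest
color class, and show that this consequence is sharp.

\begin{theorem}\label{t:ramsey}
Every hypergraph $H$ of $d$-intervals satisfies
$$|H|\le\left(d+\tfrac12\right)\omega(H)\nu(H).$$
For $d\ge3$ the factor $d+\frac12$ cannot be replaced by a number
smaller than $d-\frac32$, even when $\nu(H)\le2$.
\end{theorem}

The constructions are given in Section \ref{s:examples}. The upper
bounds of Theorems \ref{t:depth} and \ref{t:ramsey} are proved in
Section \ref{s:turan}. In Section \ref{s:lists} we prove a list coloring
lemma by a switching argument. In Section \ref{s:color} we apply it to
Theorems \ref{t:sparse} and \ref{t:main}, and to weighted matchings.

\section{Examples for sharpness}\label{s:examples}

In all three examples, edges are made to meet other edges by adding
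single points to them. We call these points \emph{pins}, and always
choose them distinct from one another.

\begin{example}\label{ex:depth}
This example gives the lower bounds in Theorem \ref{t:depth}. For
integers $N>s$, a \emph{cyclic family of length $N$} is obtained as
follows. Take disjoint segments $C_0,\dots,C_{N-1}$, from left to right.
The $i$-th edge is the union of $C_i,\dots,C_{i+s-1}$ (indices modulo
$N$), together with the gaps between those of them that are neighbors on
the line. The last $s-1$ edges have two components, and the others have
one. No point lies in more than $s$ edges. Any $s$ cyclically
consecutive edges share a segment, so a single pin can meet all of them.

Let $d\ge4$, let $t$ be a large integer, and put $s=dt$. On disjoint
parts of the line take cyclic families $X$ and $Y$, of lengths
$(2d-2)s-1$ and $(2d-3)t$ respectively. Since $|Y|\le2s-1$, the family
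$Y$ is intersecting. Give the $i$-th edge of $X$ a set of $d-2$ pins
meeting the edges $i+s,\dots,i+(d-1)s-1$. As $(|X|-1)/2=(d-1)s-1$, this
makes $X$ intersecting.

Let $X_0$ consist of the last $s-1$ edges of $X$. Split the remaining
edges into blocks $X_1,\dots,X_{2d-3}$ of $s$ consecutive edges. Going
cyclically around $Y$, mark off successive runs $R_1,\dots,R_{2d-3}$,
each of $(d-3)t$ edges. Every edge of $Y$ lies in exactly $d-3$ runs,
and $Y\setminus R_j$ consists of $s$ cyclically consecutive edges. Now
add the following pins:
\begin{itemize}
\item to each edge of $Y$, a pin meeting all of $X_0$;
\item to each edge of $R_j$, a pin meeting all of $X_j$;
\item to each edge of $X_j$, $j\ge1$, a pin meeting all of
$Y\setminus R_j$.
\end{itemize}
The resulting hypergraph $H$ is intersecting. An edge has at most
$2+(d-2)$ components if it is in $X_0$, at most $1+(d-2)+1$ if it is
elsewhere in $X$, and at most $2+1+(d-3)$ if it is in $Y$. So all edges
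are $d$-intervals. Finally, $\Delta(H)\le s+1$ and
$\chi_e(H)=|H|=2ds-3t-1$. Both $\tau^*(H)$ and $\chi_e(H)/\Delta(H)$ are
therefore at least $|H|/(s+1)$, which tends to $2d-\frac3d$ as
$t\to\infty$.
\end{example}

The next example proves the second part of Theorem \ref{t:ramsey}. It
starts from an intersecting family and cuts a small hole in each edge.
This destroys all large cliques, but allows no three disjoint edges.

\begin{example}\label{ex:holes}
Let $d\ge3$ and $m=2d-3$. Fix a tournament on $[m]$ with all outdegrees
equal to $d-2$. Let $L$ be a large integer and $s=\lceil L^{5/4}\rceil$.
Take disjoint segments $J_1,\dots,J_m$, and inside each of them $L$
disjoint open intervals, called \emph{slots}.

For each $i\in[m]$ form $s$ edges \emph{of type $i$}. Such an edge $h$
chooses a slot $g(h)$ of $J_i$, and a slot $p_j(h)$ of $J_j$ for every
$j$ with $i\to j$. All choices are uniform and independent. The edge
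consists of $J_i\setminus g(h)$ and one pin in each slot $p_j(h)$, so it
is a $d$-interval.

Edges of the same type meet. If $h$ has type $i$ and $h'$ has type $j$,
where $i\to j$, then $h$ and $h'$ are disjoint exactly when
$p_j(h)=g(h')$.
\end{example}

\begin{assertion}\label{a:clique}
With probability tending to $1$ as $L\to\infty$, the hypergraph of
Example \ref{ex:holes} has clique number at most $s+s^{0.95}$.
\end{assertion}

\begin{proof}
Suppose that a set $P_j$ of slots of $J_j$ is given for each $j$. Call
an edge $h$ of type $i$ \emph{compatible} with these sets if
$g(h)\in P_i$, and $p_j(h)\notin P_j$ whenever $i\to j$. Every
intersecting subfamily $F$ consists of compatible edges for a suitable
choice of the sets: let $P_j$ be the set of slots $g(h)$ with $h\in F$
of type $j$.

Fix the sets $P_j$ and put $x_j=|P_j|/L$. The expected number of
compatible edges is $s$ times
$$\sum_{i}x_i\prod_{j:\,i\to j}(1-x_j).$$
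Form a random set $R\subseteq[m]$ by including each $i$ independently
with probability $x_i$. The sum above is the expected number of sinks in
the tournament induced on $R$, and so it is at most $1$.

The number of compatible edges is a sum of $ms$ independent indicators.
By Hoeffding's inequality, it exceeds $s+s^{0.95}$ with probability at
most $\exp(-2s^{0.9}/m)$. There are $2^{mL}$ choices of the sets $P_j$,
and $L\le s^{0.8}$. The union bound completes the proof.
\end{proof}

Three given edges of distinct types are pairwise disjoint with
probability $L^{-3}$, since the three equalities required involve three
different variables $p_j(h)$. The expected number of pairwise disjoint
triples is thus at most $(ms/L)^3=O(s^{0.6})$. By Markov's inequality,
some outcome satisfies Assertion \ref{a:clique} and has at most
$s^{0.9}$ such triples. Deleting one edge from each triple leaves a
hypergraph $H$ with
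$$\nu(H)\le2,\qquad |H|=(2d-3-o(1))s,\qquad \omega(H)\le(1+o(1))s,$$
as required.

The last example follows the pattern of Zykov's construction
\cite{zykov}.

\begin{example}\label{ex:zykov}
We prove Theorem \ref{t:lower}. Put $b=\omega-1$. A \emph{group of level
$i$} consists of $b$ edges that share an interval on line $i$, called
the \emph{home} of the group. In addition, each of these edges has one
pin on each of the lines $1,\dots,i-1$. Different groups have disjoint
homes.

For $j\le d$ we construct a union $A_j$ of groups of levels at most $j$,
with two properties. First, its clique number is at most $b+1$. Second,
every proper coloring of $A_j$ with colors from $[db]$ has groups of
levels $1,\dots,j$ whose color sets $S_1,\dots,S_j$ are pairwise
disjoint.

Let $A_1$ be a single group. For $j<d$, form $A_{j+1}$ from $jb\,2^{jdb}$
disjoint copies of $A_j$. Consider every array $(Q_{a,i})$, indexed by
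$a\in[b]$ and $i\in[j]$, in which $Q_{a,i}$ is a group of level $i$ and
the $jb$ groups come from different copies. For each such array add a
group of level $j+1$, whose $a$-th edge has its pins in the homes of
$Q_{a,1},\dots,Q_{a,j}$.

This edge meets only the rest of its own group and the groups
$Q_{a,1},\dots,Q_{a,j}$. No two edges from different ones of these $j+1$
sets meet. Hence the clique number remains at most $b+1$.

Given a proper coloring of $A_{j+1}$, by the pigeonhole principle $jb$
of the copies yield the same sequence $S_1,\dots,S_j$. So there is an
array in which every $Q_{a,i}$ has color set $S_i$. The group added for
this array uses no color from $S_1\cup\dots\cup S_j$, which gives the
second property.

Finally, take $d\,2^{d^2b}$ disjoint copies of $A_d$. For each choice of
groups of levels $1,\dots,d$ from different copies, add one edge
consisting of a pin in each of their homes. The clique number is now
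exactly $b+1$. In a proper coloring with $db$ colors, the same
pigeonhole argument gives a new edge that meets edges of all the colors.
This is impossible, so $\chi_e\ge db+1$.
\end{example}

\section{A version of Tur\'an's theorem for small cliques}\label{s:turan}

The following count underlies the bounds of Gy\'arf\'as and Alon.

\begin{lemma}\label{l:count}
Suppose that no point lies in more than $q$ of $n$ given $d$-intervals.
Then at most $d(q-1)n$ pairs of them intersect. If $n\ge q$, then at
most $d(q-1)n-\binom q2$ pairs do.
\end{lemma}

\begin{proof}
Order the components by their left endpoints. An earlier component that
meets the $j$-th one contains its left endpoint, so there are at most
$\min(j-1,q-1)$ of them. Sum this over $j\le dn$.
\end{proof}

In particular, the intersection graph of a hypergraph of $d$-intervals
is $d(\omega-1)$-sparse.

\begin{proof}[Proof of the upper bound in Theorem \ref{t:depth}]
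Let $H$ be intersecting and put $x=\tau^*(H)\ge1$. Take a rational
optimal fractional matching $f$ and a common denominator $q$ of its
values. Replacing each edge $h$ by $qf(h)$ copies gives $xq$ pairwise
intersecting edges, with no point in more than $q$ of them. By Lemma
\ref{l:count},
$$\binom{xq}2\le d(q-1)xq-\binom q2.$$
Since $q$ may be arbitrarily large, $x^2\le2dx-1$. Hence
$x\le d+\sqrt{d^2-1}$.
\end{proof}

With the maximum degree in place of the average degree, the next
inequality is due to Fajtlowicz \cite{faj}. The form below is obtained
by combining his argument with that of Motzkin and Straus \cite{ms}, and
we claim no novelty for it.

\begin{theorem}\label{t:faj}
A graph with $n\ge1$ vertices, $m$ edges and clique number $\omega$ has
an independent set of size at least $2n^2/(2m+(\omega+1)n)$.
\end{theorem}

\begin{proof}
Let $x$ be a probability vector on the vertices that minimizes
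$$(\omega+1)\sum_vx_v^2+2\sum_{uv\in E}x_ux_v,$$
and let $\mu$ be the minimum. Comparison with the uniform vector gives
$\mu\le(2m+(\omega+1)n)/n^2$. Restrict the graph to the support of $x$.
By minimality, every remaining vertex $u$ satisfies
\begin{equation}\label{e:kkt}
(\omega+1)x_u+\sum_{v\in N(u)}x_v=\mu.
\end{equation}

Among the largest independent sets choose one, $I$, with the greatest
total weight $x[I]$. Every vertex outside $I$ has a neighbor in $I$. For
$u\in I$, let $P_u$ be the set of vertices whose only neighbor in $I$ is
$u$. Two non-adjacent vertices of $P_u$ could replace $u$ in $I$, so
$P_u\cup\{u\}$ is a clique. A single vertex $v\in P_u$ can replace $u$,
so $x_v\le x_u$. Thus $x[P_u]\le(\omega-1)x_u$. Summing \eqref{e:kkt}
over $u\in I$ yields
$$\mu|I|\ge(\omega+1)x[I]+2(1-x[I])-\sum_{u\in I}x[P_u]\ge2.\qedhere$$
\end{proof}

By Lemma \ref{l:count} and Theorem \ref{t:faj}, every hypergraph of
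$d$-intervals satisfies
$$|H|\le\left(d(\omega-1)+\tfrac{\omega+1}2\right)\nu
\le\left(d+\tfrac12\right)\omega\nu.$$
This completes the proof of Theorem \ref{t:ramsey}.

\section{Coloring from short lists}\label{s:lists}

The tool developed in this section says that when cliques are small, a
neighbor costs a vertex only half a color. This is in the spirit of
Reed's conjecture \cite{reed}. The exchange of a vertex for its unique
neighbor in an independent set, used above, is also the basis of the
fractional version of that conjecture \cite{mr}. We shall perform many
such exchanges at once.

We need the local lemma in its lopsided form \cite{es}.

\begin{theorem}\label{t:lll}
Let $(A_w)$ be a finite family of events. Suppose that for each $w$
there is a set $\Gamma(w)\ni w$ of at most $M$ indices such that
$$\Pr\Big(A_w\ \Big|\ \bigcap_{w'\in S}\overline{A_{w'}}\Big)\le p$$
whenever $S\cap\Gamma(w)=\emptyset$ and the condition has positive
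probability. If $epM\le1$, then with positive probability none of the
events occurs.
\end{theorem}

Let each vertex $v$ of a graph have a finite list $L(v)$ of colors. A
\emph{partial coloring} gives some of the vertices colors from their
lists, adjacent vertices receiving different colors. It is
\emph{maximum} if it colors as many vertices as possible. In that case,
every color in the list of an uncolored vertex appears on one of its
neighbors. Call such a color \emph{single at $v$} if it appears on
exactly one neighbor of $v$. Given an integer $t$, call $v$ \emph{bad}
if it is uncolored and at least $2t$ colors of $L(v)$ are single at $v$.

\begin{lemma}\label{l:switch}
For every $\eta>0$ there is $\delta>0$ with the following property. Let
$G$ be a graph with maximum degree at most $2k$ and clique number
$\omega\le\delta k$, and put $t=\lceil\eta k\rceil$. Then for any lists
there is a maximum partial coloring in which every vertex has fewer than
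$t$ bad neighbors.
\end{lemma}

\begin{proof}
We may assume that $G$ is nonempty, so that $k\ge1/\delta$. Choose a
maximum partial coloring uniformly at random. Let $A_w$ be the event
that $w$ has at least $t$ bad neighbors. It is determined by the
coloring of the ball $B(w)$ of radius $2$ around $w$.

Fix $w$ and a set $T=\{v_1,\dots,v_t\}$ of its neighbors. Let
$\mathcal E$ be a nonempty set of maximum partial colorings, membership
in which depends only on the vertices outside $B(w)$. Let $\mathcal E_T$
consist of those members of $\mathcal E$ in which all vertices of $T$
are bad. We claim that
\begin{equation}\label{e:switch}
t^t\,|\mathcal E_T|\le\omega^t\,|\mathcal E|.
\end{equation}

Given $\varphi\in\mathcal E_T$, choose distinct colors $c_1,\dots,c_t$
such that $c_i\in L(v_i)$ is single at $v_i$. There are at least $t^t$
ways to do so. Let $u_i$ be the neighbor of $v_i$ that has color $c_i$.
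The vertices $u_i$ are distinct and lie outside $T$. Uncolor each $u_i$
and give $v_i$ the color $c_i$. The result is a maximum partial coloring
$\varphi'$. It agrees with $\varphi$ outside $B(w)$, so it belongs to
$\mathcal E$.

We now count the ways in which a given $\varphi'$ can arise. It
determines the colors $c_i=\varphi'(v_i)$. Let $W_i$ be the set of
vertices that are uncolored in $\varphi'$, have $c_i$ in their list, and
have $v_i$ as their only neighbor of color $c_i$. Then $u_i\in W_i$. If
two vertices of $W_i$ were non-adjacent, we could uncolor $v_i$ and give
them both the color $c_i$, contrary to maximality. So $W_i$ is a clique,
and there are at most $\omega$ possibilities for $u_i$. Since $\varphi'$
and $u_1,\dots,u_t$ determine $\varphi$, this proves \eqref{e:switch}.

Take $\delta\le\eta^2/(2e^2)$. Summing over $T$, we obtain
$$\Pr(A_w\mid\mathcal E)
\le\Big(\frac{2ek}t\Big)^t\Big(\frac\omega t\Big)^t
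\le\Big(\frac{2e\delta}{\eta^2}\Big)^t\le e^{-\eta k}.$$
Let $\Gamma(w)$ be the set of vertices at distance at most $4$ from $w$.
It has at most $(2k+1)^4$ elements. If $w'\notin\Gamma(w)$, then
$A_{w'}$ depends only on vertices outside $B(w)$. For $\delta$ small
enough, $e^{1-\eta k}(2k+1)^4\le1$ for all $k\ge1/\delta$, and Theorem
\ref{t:lll} applies.
\end{proof}

\begin{lemma}\label{l:lists}
For every $\e\in(0,1)$ there is $\delta>0$ with the following property.
Let $k$ be a positive integer, let $G$ be a graph with clique number at
most $\delta k$, and let the lists $L(v)\subseteq[k]$ satisfy
$$|L(v)|\ge\tfrac12\deg(v)+\e k.$$
Then $G$ can be properly colored from these lists.
\end{lemma}

\begin{proof}
The hypothesis implies that all degrees are at most $2k$. Put
$m=\lceil8/\e\rceil$, $\eta=\e/(8m)$ and $t=\lceil\eta k\rceil$. Take
$\delta\le\eta$ small enough for Lemma \ref{l:switch}. We may assume
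that $G$ is nonempty, so $k\ge1/\eta$ and $t\le\e k/(4m)$. Split $[k]$
into blocks $B_1,\dots,B_m$, each of size at most
$\lceil k/m\rceil\le\e k/4$.

We color $G$ in $m$ rounds. After round $i$ there will be a set $U_i$ of
uncolored vertices. Each $v\in U_i$ will have a list
$L_i(v)\subseteq L(v)\cap(B_{i+1}\cup\dots\cup B_m)$ that contains no
color of a colored neighbor and satisfies
\begin{equation}\label{e:inv}
|L_i(v)|\ge\tfrac12\deg_{U_i}(v)+\e k-2ti.
\end{equation}
Here $\deg_U(v)$ is the number of neighbors of $v$ in $U$. Initially
$U_0=V(G)$ and $L_0=L$. Note that $\e k-2ti\ge\e k/2$ for all $i\le m$.

In round $i$, apply Lemma \ref{l:switch} to $G[U_{i-1}]$ with the lists
$L_{i-1}(v)\cap B_i$, and keep the resulting partial coloring. Next,
color the bad vertices greedily from the lists
$L_{i-1}(v)\setminus B_i$. This is possible, because these lists have
size at least $\e k/2-\e k/4\ge t$, while each vertex has fewer than $t$
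bad neighbors. Let $U_i$ be the set of vertices still uncolored. Obtain
$L_i(v)$ from $L_{i-1}(v)$ by removing $B_i$ and the colors just given
to the bad neighbors of $v$.

To verify \eqref{e:inv}, let $v\in U_i$ and put
$\ell=|L_{i-1}(v)\cap B_i|$. The list of $v$ has lost at most $\ell+t$
colors. Each of the $\ell$ colors appears on a neighbor of $v$ in
$U_{i-1}$. Since $v$ is not bad, fewer than $2t$ of them appear only
once. So the degree of $v$ has dropped by at least $2\ell-2t$.
Altogether, the list size minus half the degree has dropped by at most
$2t$, as required.

After round $m$ all lists are empty, whereas the right side of
\eqref{e:inv} is positive. Hence $U_m=\emptyset$.
\end{proof}

\section{Edge colorings and weighted matchings}\label{s:color}

Lemma \ref{l:lists} cannot be applied directly to the intersection graph
of a family of $d$-intervals, since one long interval may meet
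arbitrarily many others. We therefore color the graph in layers.
Arguments of this kind were used for critical graphs by Kostochka and
Stiebitz \cite{ks}, and for defective colorings by Hendrey and Wood
\cite{hw}.

\begin{lemma}\label{l:layers}
Let $G$ be $K$-sparse and let $\gamma>0$. Then $V(G)$ has a partition
$V_1,\dots,V_r$ such that every $v\in V_i$ satisfies
$$\deg_{V_1\cup\dots\cup V_{i-1}}(v)+\gamma\deg_{V_i}(v)\le(1+\gamma)K.$$
\end{lemma}

\begin{proof}
Write $V=V(G)$. By induction it is enough to find the last part, namely
a nonempty set $S$ such that
$\deg_{V\setminus S}(v)+\gamma\deg_S(v)\le(1+\gamma)K$ for all $v\in S$.
Suppose that there is none. Starting from $S=V$, repeatedly remove a
vertex that violates the inequality, until $S$ is empty. Add up the
violated inequalities. Each edge contributes $\gamma$ at the endpoint
removed first and $1$ at the other endpoint. Thus
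$(1+\gamma)|E(G)|>(1+\gamma)K|V|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sparse}]
We may assume that $\e\le\frac12$ and that $G$ is nonempty. Take
$\delta\le\e/2$ small enough for Lemma \ref{l:lists} with parameter
$\e/4$. Then $K\ge1/\delta\ge2/\e$. Put
$k=\lfloor(\frac32+\e)K\rfloor$, so that $K\le k\le2K$.

Apply Lemma \ref{l:layers} with $\gamma=\frac12$, and color
$V_1,\dots,V_r$ in this order with colors from $[k]$. When $V_i$ is
reached, the number of colors not used on the neighbors of a vertex
$v\in V_i$ is at least
$$k-\tfrac32K+\tfrac12\deg_{V_i}(v)
\ge\tfrac12\deg_{V_i}(v)+\e K-1
\ge\tfrac12\deg_{V_i}(v)+\tfrac\e4k.$$
The clique number of $G[V_i]$ is at most $\delta k$. By Lemma
\ref{l:lists}, the coloring extends to $V_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $K=d(\omega-1)$. By Lemma \ref{l:count}, the intersection graph of
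the hypergraph is $K$-sparse. Its clique number is $\omega\le2K/d$. So
Theorem \ref{t:sparse} applies as soon as $d\ge2/\delta$.
\end{proof}

We turn to the two cases of Conjecture \ref{c:one} mentioned in the
introduction. For the second we use the following consequence of a
theorem of Bonamy, Kelly, Nelson and Postle \cite{bknp}. For every
$\beta>0$ there are $c>0$ and $D_0$ such that for $D\ge D_0$, every
graph with maximum degree at most $D$ and clique number at most $D^c$
has list chromatic number at most $\beta D$.

\begin{corollary}\label{c:cases}
For every $\e\in(0,1)$ there are $d_0$ and $c>0$ such that for
$d\ge d_0$, a hypergraph of $d$-intervals with $\omega\ge2$ satisfies
$\chi_e\le(1+\e)d(\omega-1)$ in each of the following cases:
\begin{enumerate}
\item no component of an edge is properly contained in a component of
another edge;
\item $\omega\le d^c$.
\end{enumerate}
\end{corollary}

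\begin{proof}
Put $K=d(\omega-1)$ and $k=\lfloor(1+\e)K\rfloor$.

In case (1), an edge that meets $h$ contains one of the at most $2d$
endpoints of the components of $h$. So the intersection graph has
maximum degree at most $2K$. For large $d$, Lemma \ref{l:lists} applies
with parameter $\e/4$ and all lists equal to $[k]$.

In case (2), apply Lemma \ref{l:layers} with $\gamma=\e/2$. Each layer
has maximum degree at most $D=(1+\gamma)K/\gamma$, and $D\ge d$. When a
layer is reached, each of its vertices has at least
$k-(1+\gamma)K\ge\e K/3$ available colors, provided that $d$ is large.
The quoted theorem, with $\beta=\e\gamma/(3+3\gamma)$, colors the layer.
\end{proof}

Together with Theorem \ref{t:lower}, this shows that the largest
possible value of $\chi_e$ is $(1+o(1))d(\omega-1)$ when $d\to\infty$
and $2\le\omega=d^{o(1)}$.

Finally, we return to the fractional problem of \cite{akz}. By Theorem
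\ref{t:depth}, the factor $2d$ there can hardly be improved. It does
improve once fractional matchings are required to respect all cliques,
and not only those with a common point. The same strengthening was
studied for uniform hypergraphs by Chan and Lau \cite{cl}.

\begin{corollary}\label{c:weighted}
Let $H$ be a hypergraph of $d$-intervals. Let $f\ge0$ be a function on
its edges whose sum over every intersecting subfamily is at most $1$.
Then
$$\sum_hf(h)\le\left(d+\tfrac12\right)\nu(H).$$
If $d\ge d_0(\e)$, then for all non-negative weights $w$,
$$\sum_hw(h)f(h)\le\left(\tfrac32+\e\right)d\,\nu_w(H).$$
\end{corollary}

\begin{proof}
By approximating $f$ from below, we may assume that it is rational, with
common denominator $q$. Replace each edge $h$ by $qf(h)$ copies. The
resulting hypergraph $H'$ has $\omega(H')\le q$ and $\nu(H')\le\nu(H)$,
so the first inequality follows from Theorem \ref{t:ramsey}. By Theorem
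\ref{t:main}, $H'$ is a union of at most $(\frac32+\e)dq$ matchings
(this is trivial if $\omega(H')\le1$). Each of them has weight at most
$\nu_w(H)$, and their total weight is $q\sum_hw(h)f(h)$. This gives the
second inequality.
\end{proof}

Taking $f=1/\omega(H)$ in Example \ref{ex:holes} shows that the first
bound is optimal up to an additive $2$ in the constant.

\end{document}
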